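\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,framed}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\albar}{\bar\alpha}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}
\title{A short proof of the phase-change for runoff on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Jones's theorem on the runoff $W$ at the root of a critical branching tree, including the critical point, the mean, and the tail asymptotics with their constants.
We show that a fixed quadratic is positive at every value taken on $[0,1)$ by the generating function of $\Pb(W>n)$.
The phase-change then follows from the intermediate value theorem, and the tails are read from the same identity.
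The argument extends to any critical offspring distribution with finite variance.
We also prove Jones's result on how much of the tree contributes to the runoff, apart from one assertion at the critical point, which we show to be false.
\end{abstract}

\section{Background and main results}

Rain falling on a hill-slope either soaks in or runs downhill, and the streams that it forms merge as they descend.
Jones \cite{Jon19} modelled the streams by a random tree, and found that merging lets the expected runoff become infinite while the mean rainfall is still below the mean infiltration.
Our purpose is to give a simple proof of this phase-change, and of his description of the runoff in each phase.

\subsection{Runoff on a drainage tree}

Fix $\be\in(0,1/2]$ and $\al\in(0,1)$, and write $\rho=\be(1-\be)\le 1/4$ and $\albar=1-\al$.
The drainage tree is a Bienaym\'e--Galton--Watson (BGW) tree with offspring distribution
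\begin{equation}\label{offspring}
\Pb(Z=0)=\Pb(Z=2)=\rho,\qquad \Pb(Z=1)=1-2\rho .
\end{equation}
It is critical, and so almost surely finite.
Each node $i$ independently receives a rainfall excess $X_i$, equal to $1$ with probability $\al$ and to $-1$ otherwise.
Its runoff is $W_i=(X_i+S_i)\vee 0$, where $S_i$ is the total runoff of its children.
At the root we drop the subscript, so
\begin{equation}\label{rde}
W=(X+S)\vee 0 ,
\end{equation}
where $S$ is a sum of $Z$ independent copies of $W$ and is independent of $X$.
The nett contribution of the root is $Y=W-S\in\{-1,0,1\}$.

\subsection{The phase-change}

The main theorem of \cite{Jon19} consists of the following two propositions, which we prove in Section \ref{proofs}.

\begin{prop}\label{mean}
Let $\al_c=\frac12\bigl(1+\rho-\sqrt{\rho(2+\rho)}\bigr)$.
If $\al\le\al_c$ then $\Ex Y=0$ and
\begin{equation}\label{mu}
\Ex W=\frac{1-2\al-\sqrt{1-4\al(1-\al+\rho)}}{2\rho}.
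\end{equation}
If $\al>\al_c$ then $\Ex Y>0$ and $\Ex W=\infty$.
\end{prop}

\begin{prop}\label{tail}
Let
\[
h(t)=\frac{t\,[1-\al(4\rho+t)-\al^2(1-4\rho)(1-t^2)]}{4\albar\rho^2(1-\al(1-t^2))}.
\]
If $\al<\al_c$ then $\Ex t^W<\infty$ for some $t>1$, so every positive moment of $W$ is finite.
If $\al>\al_c$ then $h$ has a unique maximiser $t_0$ on $[0,1]$, and $0<t_0<1$.
As $x\to\infty$,
\[
\Pb(W>x)\sim
\begin{cases}
\sqrt{-\albar\,h''(1)/(8\pi)}\;x^{-3/2}, & \al=\al_c,\\[3pt]
\sqrt{\albar\,(h(t_0)-h(1))/\pi}\;x^{-1/2}, & \al>\al_c .
\end{cases}
\]
\end{prop}

A node \emph{contributes} if the runoff is positive at every node on its path to the root, both ends included.
Let $K$ be the number of generations that contain a contributing node, and let $L$ be the height of the tree.
The \emph{spine} is the path from the root to the left-most node of generation $L$, and $N$ is the number of its $L+1$ nodes that contribute.

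\begin{prop}\label{height}
(a) If $\al<\al_c$ then $\Ex K<\infty$ and $\sup_n\Ex(N\mid L=n)<\infty$.

(b) If $\al=\al_c$ then $\Ex K=\infty$.

(c) If $\al>\al_c$ then $\inf_n\Pb(N=n+1\mid L=n)>0$.
\end{prop}

Parts (a) and (c) are precise forms of the third proposition of \cite{Jon19}, with the whole height in (c) in place of a fraction $1-\delta$ of it.
The arXiv version of that paper also asserts that the expected contributing height is finite at $\al=\al_c$, a case its argument does not treat.
Part (b) shows that this case has to be excluded.
We prove Proposition \ref{height} in Section \ref{contrib}, and Section \ref{general} deals with more general distributions.

The proof of the phase-change can be summarised as follows.

\begin{framed}
\noindent
As $t$ goes from $0$ to $1$, the function $u(t)=\sum_n\Pb(W>n)t^n$ rises continuously to $\Ex W$.
The quadratic $Q(x)=\rho x^2-(1-2\al)x+\al$ is positive at $u(t)$ all the way, and $u$ can only converge to a root of $Q$.
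So if $Q$ has a positive root then $u$ is trapped below it, and otherwise $u$ escapes to infinity.
\end{framed}

\subsection{Links to earlier work}

Jones solves a quadratic equation for the generating function of $W$.
His solution has two branches and involves the unknown $\Pb(W=0)$.
To settle both he shows that $h$ is unimodal, by studying a quartic, and finds where the solution changes branch.
He then obtains the mean and tails from limits and expansions of the solution.
We start from the same equation and finish with the same Tauberian theorem, but need none of the steps in between.
The function $h$ appears only at the end, to put the constants in his form.
That step, which minimises a quadratic, is a version of his discriminant argument and of the classical quadratic method (see \cite{BMJ06}).

Runoff is equivalent to parking on a tree, which was introduced by Lackner \& Panholzer \cite{LP16}.
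Goldschmidt \& Przykucki \cite{GP19} treated Poisson trees, also by following the branches of an explicit solution.
They noted that a finite mean forces $\Ex Y=0$, and conjectured the general critical point from a formal variance calculation.
That calculation is the origin of $Q$, and Lemma \ref{key} below can be seen as a form of it that assumes no moments of $W$.

Curien \& H\'enard \cite{CH22} proved the conjecture, which includes Proposition \ref{mean}.
They let the cars arrive over time, and use a spinal decomposition and Wald's identity to derive a differential equation for the mean.
They also treat trees conditioned on their size, which we do not.
Contat \cite{Con22} extended their method, and obtained subcritical exponential tails from Newton--Puiseux expansions.
Contat \& Curien \cite{CC25} established the critical exponents and scaling limits for a wide class of fully parked trees.

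The use of $u$ in place of the generating function is standard \cite[XI.1]{Fel68}.
What we have not found elsewhere is the inequality $Q(u(t))>0$, and its use to trap $u$.

\section{Proofs: the mean and the tail of $W$}\label{proofs}

Let $f(t)=\Ex t^W$ and, for $0\le t<1$,
\[
u(t)=\frac{1-f(t)}{1-t}=\sum_{n\ge0}\Pb(W>n)\,t^n .
\]
Then $u$ is continuous and increasing, with $0<u(0)\le1$.
As $t\uparrow1$ we have $u(t)\uparrow\Ex W$, and $(1-t)u(t)\to0$ because $W$ is almost surely finite.

Put $\eta(t)=\Ex t^{X+1}=\albar+\al t^2$ and $a(t)=\albar-\al t$, so that $\eta-t=(1-t)a$, and define
\[
Q_t(x)=\rho\,\eta(t)\,x^2-a(t)\,x+\al,\qquad Q(x)=Q_1(x)=\rho x^2-(1-2\al)x+\al .
\]
The discriminant of $Q$ is $1-4\al(1-\al+\rho)$, which vanishes at $\al=\al_c<1/2$ and at $\al=1/(4\al_c)>1/2$.
A positive root requires $\al<1/2$, so $Q$ has one exactly when $\al\le\al_c$.
Its smaller root $\mu$ is then the right side of (\ref{mu}), and is a double root only for $\al=\al_c$.

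\begin{lem}\label{key}
Let $c=\Ex Y$. For $0\le t<1$, writing $u=u(t)$,
\begin{align}
c&=(1-t)\,Q_t(u), \label{identity}\\
c&=\rho\lim_{s\uparrow1}\,(1-s)\,u(s)^2\ \ge\ 0, \label{limit}\\
Q(u)&=\frac{c}{1-t}+\al(1-t)\,u\,\bigl(1+\rho(1+t)u\bigr)\ >\ 0. \label{positive}
\end{align}
\end{lem}
{\sc Proof}
We have $W=S+X$ except on the event $\{S=0,\,X=-1\}$, where $W=S+X+1=0$.
Let $q$ be the probability of this event.
Then $c=2\al-1+q$ and, since $\Ex t^S=f+\rho(1-f)^2$,
\[
tf=\eta\,\bigl(f+\rho(1-f)^2\bigr)-q(1-t).
\]
Substituting $\eta-t=(1-t)a$ and $1-f=(1-t)u$, and dividing by $1-t$, we get
\[
q=a+(1-t)(\rho\eta u^2-au).
\]
As $a=1-2\al+\al(1-t)$, this is (\ref{identity}).
Letting $t\uparrow1$ gives (\ref{limit}), because $(1-t)u\to0$.
Finally, the second term in (\ref{positive}) is just $Q(u)-Q_t(u)$.
\qed

\subsection{The mean}

{\sc Proof of Proposition \ref{mean}}
If $c>0$ then $\Ex W=\infty$ by (\ref{limit}).
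If $c=0$ then $Q_t(u)=0$, so $\rho\eta u\le a\le\eta$ and $u$ is bounded.
Letting $t\uparrow1$ then shows that $\Ex W$ is a positive root of $Q$.

For $\al>\al_c$ there is no such root, so $c>0$ and $\Ex W=\infty$.

Now let $\al\le\al_c$.
From $\rho\le1/4$ we get $\sqrt{\rho(2+\rho)}\ge3\rho$, that is, $\al_c\le\frac12-\rho$.
So the vertex of $Q$ is at $(1-2\al)/(2\rho)\ge1\ge u(0)$, and as $Q(u(0))>0$ it follows that $u(0)<\mu$.
By (\ref{positive}) the continuous function $u$ never takes the value $\mu$, so $\Ex W\le\mu$.
Hence $c=0$, and $\Ex W$ is a root of $Q$, which can only be $\mu$.
\qed

\subsection{The tail}

We use two cases of the standard Tauberian theorem for Laplace transforms \cite[Theorem 8.1.6]{BGT87}.
For any non-negative random variable $W$ and constant $C>0$, as $s\downarrow0$ and $x\to\infty$,
\begin{align*}
1-\Ex e^{-sW}\sim Cs^{1/2}&\quad\Longrightarrow\quad \Pb(W>x)\sim C\pi^{-1/2}x^{-1/2},\\
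\Ex e^{-sW}-1+s\,\Ex W\sim Cs^{3/2}&\quad\Longrightarrow\quad \Pb(W>x)\sim C(4\pi)^{-1/2}x^{-3/2}.
\end{align*}
With $t=e^{-s}$, the hypotheses read $u(t)\sim C(1-t)^{-1/2}$ and $\Ex W-u(t)\sim C(1-t)^{1/2}$.

\bigskip\noindent
{\sc Proof of Proposition \ref{tail}}
If $\al<\al_c$ then $Q_t(u(t))=0$, and $u(t)$ tends to a simple root of $Q_1$.
By the implicit function theorem $u$ continues analytically across $t=1$.
A power series with non-negative coefficients and finite radius of convergence $r$ is singular at $r$ (Pringsheim's theorem \cite[Theorem IV.6]{FS09}).
So $u$, and with it $f$, converges at some $t>1$.

If $\al=\al_c$ then $c=0$ and $Q(x)=\rho(\mu-x)^2$.
So (\ref{positive}) gives $\rho(\mu-u)^2\sim R(1-t)$, where $R=\al\mu(1+2\rho\mu)$.
If $\al>\al_c$ then (\ref{limit}) gives $\rho u^2\sim c/(1-t)$.
By the Tauberian theorem,
\begin{equation}\label{tails}
\Pb(W>x)\sim\sqrt{\frac{R}{4\pi\rho}}\;x^{-3/2}\quad(\al=\al_c),\qquad
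\Pb(W>x)\sim\sqrt{\frac{c}{\pi\rho}}\;x^{-1/2}\quad(\al>\al_c).
\end{equation}

It remains to express $R$ and $c$ through $h$.
Let $M(t)=\min_xQ_t(x)=\al-a^2/(4\rho\eta)$.
The numerator of $h$ equals $\albar\eta-(1-t)a^2-4\rho\al t\eta$, and its denominator is $4\albar\rho^2\eta$, so
\begin{equation}\label{hM}
\albar\rho\,(h(t)-h(1))=(1-t)M(t).
\end{equation}
For $\al=\al_c$ we have $a(1)=2\rho\mu$, so $M'(1)=\al\,a(1)(1+a(1))/(2\rho)=R$.
Thus $R=-\albar\rho\,h''(1)/2$, as required.

For $\al>\al_c$, (\ref{identity}) gives $c\ge(1-t)M(t)$ on $[0,1)$, with equality exactly where $a-2\rho\eta u=0$.
This last function is continuous and strictly decreasing, is positive at $0$ because $2\rho u(0)\le1/2$, and tends to $-\infty$.
So equality holds at a single point $t_0\in(0,1)$, while at $t=1$ the inequality is strict since $c>0$.
By (\ref{hM}), $t_0$ is the unique maximiser of $h$ and $c=\albar\rho\,(h(t_0)-h(1))$.
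\qed

\section{How far up the tree does the runoff come from?}\label{contrib}

We prove Proposition \ref{height}, taking first the statements about $K$ and then those about $N$.

\subsection{The contributing height}

Suppose that $\al\le\al_c$.
Let $A_n=\{K>n\}$ be the event that some node of generation $n$ contributes, and put $\pi_n=\Pb(A_n)$ and $e_n=\Ex(W;A_n)$.
Then $\Ex K=\sum_{n\ge0}\pi_n$, $e_0=\mu$ and $e_n\ge\pi_n$.
Also $e_n\to0$, by dominated convergence.

Let $B$ be the event that $A_n$ holds for the subtree of at least one child of the root.
Then $A_{n+1}=B\cap\{W>0\}$.
On $B$ we have $S\ge1$ and hence $W=S+X$, so $e_{n+1}=\Ex(S+X;B)$.
Conditioning on $Z$ gives
\[
\Pb(B)=\pi_n-\rho\pi_n^2,\qquad \Ex(S;B)=e_n+2\rho(\mu-e_n)\pi_n .
\]
Since $X$ is independent of $B$, it follows that
\[
e_n-e_{n+1}=-Q'(\mu)\,\pi_n+\rho\pi_n\bigl[\,2e_n-(1-2\al)\pi_n\bigr],
\]
and the term in square brackets lies in $[0,2e_n]$.

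If $\al<\al_c$ then $Q'(\mu)<0$, and summing over $n$ gives $\Ex K\le\mu/|Q'(\mu)|$.
If $\al=\al_c$ then $Q'(\mu)=0$, so $e_{n+1}\ge(1-2\rho\pi_n)e_n$.
Each factor is at least $1/2$ and $e_n\to0$, which forces $\sum_n\pi_n=\infty$.
\qed

\subsection{The spine}

Like Jones, we decompose a tree of given height along its spine \cite{GK99}.
Given $L=n$, label the spine $v_0,\dots,v_n$ from the top down.
Let $\xi_k$ be the rainfall excess at $v_k$, plus the runoff of its child off the spine if it has one.
The runoff at $v_k$ is then $w_k=(w_{k-1}+\xi_k)\vee0$, with $w_{-1}=0$.

For $k\ge1$ the subtree at $v_{k-1}$ has height $k-1$.
It has either no sibling, or a right sibling of height less than $k$, or a left sibling of height less than $k-1$.
By the branching property the $\xi_k$ are therefore independent, with laws not depending on $n$, and for $k\ge1$ we have $\Ex t^{\xi_k}=\lambda_k(t)/\lambda_k(1)$, where
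\[
\lambda_k(t)=t^{-1}\eta(t)\bigl(1-2\rho+\rho\,\Ex(t^W;L<k)+\rho\,\Ex(t^W;L<k-1)\bigr).
\]
As $k\to\infty$ this increases to $\lambda(t)=t^{-1}\eta(t)(1-2\rho+2\rho f(t))$.
We have $\lambda(1)=1$ and $\lambda'(1-)=2\al-1+2\rho\,\Ex W$, which is negative for $\al<\al_c$ and $+\infty$ for $\al>\al_c$.
So we can fix $t$ with $\lambda(t)<1$, taking $t>1$ in the first case (by Proposition \ref{tail}) and $0<t<1$ in the second.
There are then constants $C$ and $\theta<1$ such that
\begin{equation}\label{chernoff}
\Ex\,t^{\xi_i+\dots+\xi_k}\le C\theta^{k-i+1}\qquad\text{for all } i\le k .
\end{equation}

Let $\al<\al_c$.
If $N\ge r\ge1$ then $w_n=\xi_i+\dots+\xi_n>0$, where $i\le n-r+1$ is the start of the last run of positive $w_k$.
By (\ref{chernoff}) and Markov's inequality, $\Pb(N\ge r\mid L=n)\le C\theta^r/(1-\theta)$.
Summing over $r$ completes the proof of (a).

Let $\al>\al_c$, and choose $j\ge1$ with $Ct^j/(1-\theta)\le1/2$.
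With probability at least $\al^j$ we have $\xi_k\ge1$ for all $k<j$.
Independently, by (\ref{chernoff}) and Markov's inequality, with probability at least $1/2$ we have $\xi_j+\dots+\xi_k>-j$ for all $k\ge j$.
If both hold then every $w_k$ is positive, so $\Pb(N=n+1\mid L=n)\ge\al^j/2$ for all $n$.
This proves (c).
\qed

\section{Left continuous $X$ and general offspring}\label{general}

Since we never solved for $f$, the method does not depend on the equation being quadratic.
Let $Z$ now have any distribution with mean $1$ and variance $2\rho\in(0,\infty)$.
Let $X\in\{-1,0,1,\dots\}$ have mean $m$ and finite variance, with $\Pb(X=-1)>0$ and $\Pb(X\ge1)>0$.
Put
\[
Q(x)=\rho x^2+mx+\Ex\tbinom{X+1}{2}.
\]
The formula for the mean and the sign of $\Ex Y$ in the next result are due to Curien \& H\'enard \cite{CH22}.

\begin{prop}
If $Q$ has no positive root then $\Ex Y>0$ and $\Pb(W>x)\sim\sqrt{\Ex Y/(\pi\rho x)}$.
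Otherwise $\Ex Y=0$, and $\Ex W$ is the smaller root $\mu$.
If this root is simple, and $Z$ and $X$ each have a finite exponential moment, then so does $W$.
If it is double, and $Z$ and $X$ have finite third moments, then $\Pb(W>x)\sim\sqrt{R/(4\pi\rho)}\,x^{-3/2}$, where
\[
R=\mu^3\,\Ex\tbinom Z3+\rho(m+1)\mu^2+\mu\,\Ex\tbinom{X+1}2+\Ex\tbinom{X+1}3 .
\]
\end{prop}
{\sc Proof}
Put $\psi(x)=\sum_{k\ge0}\Ex(Z-k-1)^+x^k$ and $\zeta(t)=\sum_{k\ge0}\Ex(X-k)^+t^k$.
These are non-decreasing, with $\psi(1)=\rho$ and $\zeta(1)=\Ex\binom{X+1}2$.
With $\eta(t)=\Ex t^{X+1}$ as before,
\[
\Ex x^Z=x+(1-x)^2\psi(x),\qquad a(t):=\frac{\eta(t)-t}{1-t}=-m+(1-t)\zeta(t).
\]
For $x\ge0$ with $(1-t)x\le1$ define
\[
Q_t(x)=\eta(t)\,\psi\bigl(1-(1-t)x\bigr)\,x^2-a(t)\,x+\zeta(t).
\]
The calculation in Lemma \ref{key}, with $c=\Ex Y=m+q$, again gives (\ref{identity}) and (\ref{limit}).
For $t<1$ and $x>0$,
\begin{equation}\label{gap}
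Q(x)-Q_t(x)=\bigl[\rho-\eta(t)\psi(1-(1-t)x)\bigr]x^2+(1-t)\zeta(t)x+\zeta(1)-\zeta(t)>0,
\end{equation}
and so $Q(u(t))>0$.
If $c=0$ then $\eta\,\psi(f)\,u\le a$, so $u$ is bounded and $Q(\Ex W)=0$.

The proof of Proposition \ref{mean} now applies once we know that $u(0)<\mu$, when $\mu$ exists.
The function $Q_0(x)=\eta(0)\,(\Ex(1-x)^Z-1)+\zeta(0)$ decreases on $[0,1]$.
So $\mu\le u(0)$ would give the contradiction $0\le c=Q_0(u(0))\le Q_0(\mu)<Q(\mu)=0$.

The tails follow as in the proof of Proposition \ref{tail}, up to (\ref{tails}).
Exponential moments make $Q_t(x)$ analytic near $(t,x)=(1,\mu)$.
Third moments give $\psi'(1)=\Ex\binom Z3$ and $\zeta'(1)=\Ex\binom{X+1}3$, so that (\ref{gap}) at $x=u(t)$ is asymptotic to $R(1-t)$.
\qed

When $Z$ has the distribution (\ref{offspring}) we have $\psi\equiv\rho$, and $a$ is still decreasing with $a(0)=\eta(0)$.
The last paragraph of Section \ref{proofs} then shows that, in the supercritical case,
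\[
\Ex Y=\max_{0\le t\le1}\,(1-t)\Bigl(\zeta(t)-\frac{a(t)^2}{4\rho\,\eta(t)}\Bigr),
\]
and that the maximiser is unique.
Jones \cite[Section 4]{Jon19} obtained the corresponding formula for $\be=1/2$, with uniqueness as a hypothesis.

\end{document}
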